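\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title[Ultrapowers and the Dunford--Pettis property of $\ell_\infty(E)$]{Ultrapowers, random graphs and the Dunford--Pettis problem for $\ell_\infty(E)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Does $\ell_\infty(E)$ have the Dunford--Pettis property whenever all ultrapowers of $E$ have it? We show that the answer is negative. There is a separable Banach space $E$ whose ultrapowers, and hence all of whose duals, have the Dunford--Pettis property, while $\ell_\infty(E)$, $C([0,1],E)$, $L_1([0,1],E)$ and $L_\infty([0,1],E)$ all fail it. In particular, Talagrand's counterexample for vector-valued function spaces persists under a hypothesis on all ultrapowers. The main step attaches a Banach space to an arbitrary countable graph. Ramsey's theorem gives the Dunford--Pettis property in its ultrapowers, while the absence of large homogeneous sets in a random graph destroys the property in the function spaces. The proof also uses a weak compactness theorem for norm-preserving extensions of functionals from certain submodules of $C(K)$.
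\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A Banach space $Z$ has the \emph{Dunford--Pettis property} if $z_n^*(z_n)\to0$ whenever $(z_n)\subset Z$ and $(z_n^*)\subset Z^*$ are weakly null. Equivalently, weakly compact operators on $Z$ are completely continuous. The basic examples are the spaces $L_1(\mu)$ and $C(K)$ \cite{Grothendieck}, and \cite{DiestelSurvey} is the standard survey.

The property is unstable under the usual constructions. Stegall observed that $(\bigoplus_n\ell_2^n)_{\ell_1}$ has it and that the dual of this space does not \cite{Stegall}. Talagrand constructed a space $E$ whose dual has the Schur property, such that $C([0,1],E)$ and $L_1([0,1],E^*)$ fail the Dunford--Pettis property \cite{Talagrand}. On the positive side, Bourgain proved that $C(K,L_1)$ and $L_1(\mu,C(K))$ have the property, together with all their duals \cite{Bourgain81}, and he obtained it for $H^\infty$ by local methods \cite{Bourgain84}. These results draw attention to a stronger condition. We say that $E$ has the \emph{local Dunford--Pettis property} if every ultrapower of $E$ has the Dunford--Pettis property; see Castillo and Gonz\'alez \cite{CG94} for earlier work on this subject. The local property passes to duals, so it excludes Stegall's phenomenon.

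The problem considered here is whether it also excludes Talagrand's phenomenon and, above all, whether it characterizes the Dunford--Pettis property of $\ell_\infty(E)$. The ultrapowers of $E$ over $\N$ are the stalks of $\ell_\infty(E)$ as a module over $C(\beta\N)$, so this is a local-to-global question. One implication is elementary: if $\ell_\infty(E)$ has the Dunford--Pettis property, then all ultrapowers of $E$ have it (Proposition~\ref{prop:easy}). We know of no earlier proof or disproof of the converse. We show that it is false, and that the corresponding statements for the other classical function spaces are false as well.

\begin{thm}\label{thm:main}
There is a separable Banach space $E$ such that every ultrapower of $E$ has the Dunford--Pettis property, but none of the following spaces does:
\[
\ell_\infty(E),\qquad L_1([0,1],E),\qquad L_\infty([0,1],E),\qquad C(K,E),
\]
where $K$ is any compact Hausdorff space that is not scattered.
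\end{thm}

The example rests on a difference between two ways of producing $\ell_1$-sequences. In an ultrapower one may pass to any subsequence, so Ramsey's theorem is available. In a function space one subsequence has to work on a set of positive measure, which calls for a density theorem. Homogeneous sets in graphs satisfy Ramsey's theorem but no density theorem, and our structural result turns this fact into Banach space geometry.

A set of vertices of a graph is \emph{homogeneous} if its distinct elements are either all adjacent or all non-adjacent. For a finite set $F$ of vertices, let $h(F)$ be the largest cardinality of a homogeneous subset of $F$. For $k\in\N$, let $s(k)\ge1$ be the solution of
\[
s(1+\log s)=k,
\]
so that $s(k)/k\to0$.

\begin{thm}\label{thm:graph}
For every graph on a countably infinite set $I$ there are a Banach space $X$ with the local Dunford--Pettis property, vectors $(f_i)_{i\in I}\subset X$ and functionals $(g_i)_{i\in I}\subset X^*$ such that $g_i(f_i)=1$ and
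\begin{equation}\label{eq:estimates}
\Bigl\|\sum_{i\in F}f_i\Bigr\|=\max\{s(|F|),h(F)\},\qquad
\Bigl\|\sum_{i\in F}a_ig_i\Bigr\|\le\Bigl(\sum_{i\in F}a_i^2\Bigr)^{1/2}
\end{equation}
for all nonempty finite $F\subset I$ and all scalars $a_i$.
\end{thm}

The space $X$ is an extension of an Orlicz sequence space close to $\ell_1$. It is obtained by pulling back a quotient map $L_\infty\to\ell_2$ along all homogeneous sets at once; see \cite{CGbook} for pull-backs and their use in three-space problems. To deduce Theorem~\ref{thm:main}, we apply Theorem~\ref{thm:graph} to a graph in which a randomly chosen sequence of vertices spans the Erd\H{o}s--R\'enyi graph. The use of vector-valued functions that select basis vectors at random goes back to Talagrand \cite{Talagrand}. The difficulty here is to control all weakly null sequences in all ultrapowers. Further consequences are collected in Corollary~\ref{cor:consequences}.

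Section~\ref{sec:prelim} contains the facts about ultrapowers and Orlicz spaces that we need. In Section~\ref{sec:modules} we prove that weakly null sequences of functionals on certain submodules of $C(K)$ extend to relatively weakly compact sequences of measures. Section~\ref{sec:graph} contains the construction of $X$ and the proof of Theorem~\ref{thm:graph}. In Section~\ref{sec:main} we introduce the random graph and prove Theorem~\ref{thm:main} and its corollary.

\textbf{Scalar convention.} All spaces are real. A complex space has the Dunford--Pettis property exactly when its underlying real space does. The complex version of Theorem~\ref{thm:main} therefore follows by complexifying $E$, which replaces each space in the statement by a space that is real-isomorphic to its square.

We write $B_Z$ for the closed unit ball of $Z$, and $M(K)=C(K)^*$ for the space of Radon measures on a compact Hausdorff space $K$. The indicator function of a set $F$ is $\one_F$.

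\section{Preliminaries}\label{sec:prelim}

Let $\U$ be an ultrafilter on an arbitrary index set; principal ultrafilters are allowed. The element of the ultrapower $Z_\U$ represented by a bounded family $(z^\alpha)$ is denoted by $[z^\alpha]$. An operator $T$ induces an operator $T_\U$ between ultrapowers, and $(Z^*)_\U$ is canonically a subspace of $(Z_\U)^*$. We use the following facts from \cite{Heinrich}.
\begin{enumerate}[\rm (U1)]
\item An ultrapower of an ultrapower of $Z$ is canonically an ultrapower of $Z$. An ultrapower of a $C(K)$-space is a $C(K)$-space, as an algebra and as a lattice.
\item There are an ultrafilter $\V$ and a linear isometry $J:Z^{**}\to Z_\V$ such that $\langle z^*,Jz^{**}\rangle=z^{**}(z^*)$ for all $z^*\in Z^*$ and $z^{**}\in Z^{**}$.
\item (Local duality.) If $F\subset Z_\U$ and $G\subset(Z_\U)^*$ are finite-dimensional, then there is an operator $T:G\to(Z^*)_\U$ with $\|T\|\le2$ and $\langle T\psi,z\rangle=\psi(z)$ for $\psi\in G$ and $z\in F$.
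\end{enumerate}
The next three statements are routine, and we include their proofs for completeness.

\begin{lem}\label{lem:criterion}
A Banach space $Z$ has the local Dunford--Pettis property if and only if $\langle z_n^*,z_n\rangle\to0$ for every ultrafilter $\U$ and all weakly null sequences $(z_n)\subset Z_\U$ and $(z_n^*)\subset(Z^*)_\U$.
\end{lem}

\begin{proof}
The condition is clearly necessary. Assume that it holds, and let $(z_n)\subset Z_\U$ and $(\psi_n)\subset(Z_\U)^*$ be weakly null. Let $T_k$ be given by (U3) for the spans of $z_1,\dots,z_k$ and of $\psi_1,\dots,\psi_k$. For a free ultrafilter $\V$ on $\N$, the formula $T\psi=[T_k\psi]$ defines a bounded operator from the span of $(\psi_n)$ into $((Z^*)_\U)_\V$. Thus $(T\psi_n)$ is weakly null. Regard $z_n$ as a constant element of $(Z_\U)_\V$. By (U1) and the assumption, $\psi_n(z_n)=\langle T\psi_n,z_n\rangle\to0$.
\end{proof}

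\begin{lem}\label{lem:permanence}
Suppose that $Z$ has the local Dunford--Pettis property. Then $Z^*$ and $Z\oplus_\infty Z^*$ have it. Moreover, every countable subset of $Z$ lies in a separable closed subspace with the local Dunford--Pettis property.
\end{lem}

\begin{proof}
Let $(z_n^*)\subset(Z^*)_\U$ and $(z_n^{**})\subset(Z^{**})_\U$ be weakly null, and take $J$ as in (U2). The sequence $(J_\U z_n^{**})$ is weakly null in $(Z_\V)_\U$, which is an ultrapower of $Z$. The $z_n^*$ define a weakly null sequence of functionals on that space, so
\[
\langle z_n^{**},z_n^*\rangle=\langle z_n^*,J_\U z_n^{**}\rangle\to0.
\]
By Lemma~\ref{lem:criterion}, $Z^*$ has the local property. Finite direct sums commute with ultrapowers and preserve the Dunford--Pettis property, so $Z\oplus_\infty Z^*$ has it as well.

By \cite{SimsYost}, every countable subset of $Z$ lies in a separable closed subspace $E$ that admits a linear operator $\Lambda:E^*\to Z^*$ of norm at most one with $(\Lambda e^*)|_E=e^*$. The inclusion $E_\U\subset Z_\U$ and the operator $\Lambda_\U$ preserve weakly null sequences and the pairing. Hence Lemma~\ref{lem:criterion} applies to $E$.
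\end{proof}

\begin{prop}\label{prop:easy}
If $\ell_\infty(E)$ has the Dunford--Pettis property, then $E$ has the local Dunford--Pettis property.
\end{prop}

\begin{proof}
Otherwise Lemma~\ref{lem:criterion} gives $\varepsilon>0$ and weakly null sequences $x_n=[x_n^\alpha]\in E_\U$ and $\psi_n=[\psi_n^\alpha]\in(E^*)_\U$ with $\langle\psi_n,x_n\rangle>\varepsilon$. We may assume that both sequences are basic. For each $k$ choose an index $\alpha_k$ such that $\psi_n^{\alpha_k}(x_n^{\alpha_k})>\varepsilon$ for $n\le k$, and such that the maps $x_n\mapsto x_n^{\alpha_k}$ and $\psi_n\mapsto\psi_n^{\alpha_k}$ have norm at most $2$ on the spans of the first $k$ terms. Define $u_n\in\ell_\infty(E)$ by $u_n(k)=x_n^{\alpha_k}$ for $k\ge n$ and $u_n(k)=0$ for $k<n$. Put
\[
\Psi_n(u)=\lim_{k\to\V}\psi_n^{\alpha_k}(u(k)),\qquad u\in\ell_\infty(E),
\]
where $\V$ is a free ultrafilter on $\N$. The maps $x_n\mapsto u_n$ and $\psi_n\mapsto\Psi_n$ extend to bounded operators on the linear spans. Hence $(u_n)$ and $(\Psi_n)$ are weakly null, although $\Psi_n(u_n)\ge\varepsilon$.
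\end{proof}

We now fix the Orlicz function used in the construction. For $0<t\le1$ put
\[
L(t)=1+\log(1/t),\qquad \varphi(t)=t/L(t),
\]
and let $\varphi(0)=0$ and $\varphi(t)=2t-1$ for $t\ge1$. On $(0,1]$ the derivative $\varphi'=L^{-1}+L^{-2}$ increases to $2$. Thus $\varphi$ is convex, and it satisfies the $\Delta_2$-condition. For a set $I$, the Orlicz space $\ell_\varphi(I)$ has the modular and norm
\[
\rho(y)=\sum_{i\in I}\varphi(|y(i)|),\qquad
\|y\|_\varphi=\inf\{c>0:\rho(y/c)\le1\}.
\]
The finitely supported vectors are dense, and $\rho(y)=1$ when $\|y\|_\varphi=1$; see \cite[Chapter~4]{LT1}. We have $\|y\|_\infty\le\|y\|_\varphi$ and $\|\one_F\|_\varphi=s(|F|)$.

The function $tL(t)$ increases from $0$ to $1$ on $(0,1]$, and $t^2=tL(t)\varphi(t)$. Therefore
\begin{equation}\label{eq:l2}
\|y\|_2^2\le\|y\|_\infty L(\|y\|_\infty)\le1\qquad\text{if }0<\|y\|_\varphi\le1.
\end{equation}
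In particular, $\|y\|_2\le\|y\|_\varphi$ for all $y$. For $0<\lambda,t\le1$ we also have
\[
0\le\lambda\varphi(t)-\varphi(\lambda t)
=\frac{\lambda\log(1/\lambda)}{L(t)+\log(1/\lambda)}\,\varphi(t)\le\frac{\varphi(t)}{L(t)}.
\]
Summing over the coordinates gives
\begin{equation}\label{eq:linear}
0\le\lambda-\rho(\lambda y)\le\frac1{L(\|y\|_\infty)}\qquad\text{if }\|y\|_\varphi=1\text{ and }0\le\lambda\le1.
\end{equation}

\begin{lem}\label{lem:orlicz}
If $(y_n)$ is weakly null in $\ell_\varphi(I)$ and $\|y_n\|_\infty\to0$, then $\|y_n\|_\varphi\to0$.
\end{lem}

\begin{proof}
If not, a gliding hump argument gives a weakly null sequence $(b_n)$ of disjointly supported unit vectors with $\|b_n\|_\infty\to0$. Passing to a subsequence, we may assume that $\sum_n1/L(\|b_n\|_\infty)\le1$. By Mazur's theorem, some convex combination $\sum_na_nb_n$ has norm at most $1/3$. Then every $a_n$ is at most $1/3$, and \eqref{eq:linear} yields the contradiction
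\[
1\ge\rho\Bigl(\sum_n3a_nb_n\Bigr)=\sum_n\rho(3a_nb_n)\ge3-1.\qedhere
\]
\end{proof}

\section{Submodules of $C(K)$ and weakly compact extensions}\label{sec:modules}

Kislyakov proved that a subspace of $C(K)$ with reflexive annihilator has the Dunford--Pettis property \cite{Kislyakov}. We need a version with parameters, in which the quotient is Hilbertian only on each fibre. The first step of the proof uses the module action to build weakly unconditionally Cauchy series, which control the mass of the functionals over the base. This device is used for function modules by Li, Luo, Wu and Zhou \cite[Lemma~3.1]{LLWZ}, and earlier for $C(K,E)$ by Randrianantoanina \cite{Randrianantoanina}.

We shall use the following observation twice. Let $(\psi_n)$ be weakly null in $D^*$, and let $(d_n)\subset D$. Then
\begin{equation}\label{eq:wuc}
\sup_m\sup_{|\theta_n|\le1}\Bigl\|\sum_{n\le m}\theta_nd_n\Bigr\|<\infty
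\quad\Longrightarrow\quad\psi_n(d_n)\to0.
\end{equation}
Indeed, there is an operator $T:c_0\to D$ with $Te_n=d_n$, and $\|T^*\psi_n\|\to0$ by the Schur property of $\ell_1$.

\begin{prop}\label{prop:module}
Let $A$ be a closed unital subalgebra of $C(K)$, and let $\EE:C(K)\to A$ be a positive linear map with $\EE1=1$ and $\EE(au)=a\,\EE u$ for $a\in A$ and $u\in C(K)$. Let $D\subset C(K)$ be a closed subspace such that $AD\subset D$ and
\begin{equation}\label{eq:distance}
\dist(u,D)\le2\|\EE(u^2)\|^{1/2},\qquad u\in C(K).
\end{equation}
If $(\psi_n)$ is weakly null in $D^*$ and $\nu_n\in M(K)$ is a norm-preserving extension of $\psi_n$, then $\{\nu_n:n\in\N\}$ is relatively weakly compact in $M(K)$. Consequently, $D$ has the Dunford--Pettis property.
\end{prop}

\begin{proof}
For $b\in A$ with $0\le b\le1$, define $b\psi_n\in D^*$ by $(b\psi_n)(d)=\psi_n(bd)$. Then $\|b\psi_n\|\le\int b\,d|\nu_n|$, and the same holds for $1-b$. Hence
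\[
\|\psi_n\|\le\|b\psi_n\|+\|(1-b)\psi_n\|
\le\int b\,d|\nu_n|+\int(1-b)\,d|\nu_n|=\|\psi_n\|.
\]
Equality holds throughout, so
\begin{equation}\label{eq:mass}
\|b\psi_n\|=\int b\,d|\nu_n|.
\end{equation}

Suppose that $\{\nu_n\}$ is not relatively weakly compact. We apply the Dieudonn\'e--Grothendieck criterion \cite[Chapter~VII]{DiestelBook} and the regularity of the measures. After passing to a subsequence, we obtain $\varepsilon>0$ and disjointly supported functions $u_n\in B_{C(K)}$ with $\nu_n(u_n)>\varepsilon$. Put $a_n=\EE|u_n|$. Since $\sum_n|u_n|\le1$, positivity gives $\sum_na_n\le1$ pointwise.

Fix $t>0$. A closed unital subalgebra of $C(K)$ is a sublattice, so $b_{n,t}=\min\{a_n/t,1\}$ belongs to $A$. Moreover, $\sum_nb_{n,t}\le1/t$. For any $d_n\in B_D$, the vectors $b_{n,t}d_n\in D$ therefore satisfy the hypothesis of \eqref{eq:wuc}. Choosing $d_n$ to almost norm $b_{n,t}\psi_n$, and using \eqref{eq:mass}, we obtain
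\[
\lim_{n\to\infty}\int b_{n,t}\,d|\nu_n|=0\qquad\text{for every }t>0.
\]

Now let $t_k=4^{-k}$, and choose $n_1<n_2<\cdots$ with $\int b_{n_k,t_k}\,d|\nu_{n_k}|<\varepsilon/2$. The functions
\[
v_k=(1-b_{n_k,t_k})u_{n_k}
\]
are disjointly supported and lie in $B_{C(K)}$. They satisfy $\nu_{n_k}(v_k)>\varepsilon/2$ and
\[
\EE(v_k^2)\le\EE|v_k|=(1-b_{n_k,t_k})a_{n_k}\le t_k.
\]
By \eqref{eq:distance} there is $d_k\in D$ with $\|d_k-v_k\|\le3\cdot2^{-k}$. Then $\|\sum_{k\le m}\theta_kd_k\|\le4$ whenever $|\theta_k|\le1$, so $\psi_{n_k}(d_k)\to0$ by \eqref{eq:wuc}. On the other hand,
\[
\psi_{n_k}(d_k)=\nu_{n_k}(d_k)>\frac\varepsilon2-3\cdot2^{-k}\sup_n\|\psi_n\|.
\]
This contradiction proves the first assertion.

If $(d_n)\subset D$ is weakly null, the Dunford--Pettis property of $C(K)$ shows that $d_n\to0$ uniformly on relatively weakly compact subsets of $M(K)$. Thus $\psi_n(d_n)=\nu_n(d_n)\to0$.
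\end{proof}

Let $I$ be a countably infinite set, and let $m$ be the uniform product measure on $\{-1,1\}^I$. Write $L_\infty=L_\infty(m)$, and let $(r_i)_{i\in I}$ be the coordinate functions. Define
\[
Q:L_\infty\to\ell_2(I),\qquad Qv=\Bigl(\int vr_i\,dm\Bigr)_{i\in I}.
\]
Bessel's inequality gives $\|Qv\|_2\le\|v\|_{L_2(m)}$. Khintchine's inequality gives $\|a\|_2\le2\|\sum_ia_ir_i\|_{L_1(m)}$. By the Hahn--Banach theorem, it follows that
\begin{equation}\label{eq:lift}
\text{every }b\in\ell_2(I)\text{ equals }Qv\text{ for some }v\text{ with }\|v\|_\infty\le2\|b\|_2.
\end{equation}

\begin{cor}\label{cor:kernel}
For every nonempty set $\cH$, the space $D=\ell_\infty(\cH,\ker Q)$ has the local Dunford--Pettis property.
\end{cor}

\begin{proof}
Let $\cB=\ell_\infty(\cH,L_\infty)$, which is a $C(K)$-space. Regard $\cA=\ell_\infty(\cH)$ as the subalgebra of families of constant functions, and put $\EE u=(\int u_\Gamma\,dm)_{\Gamma\in\cH}$. Clearly $\cA D\subset D$. Given $u\in\cB$, use \eqref{eq:lift} to choose $v_\Gamma$ with $Qv_\Gamma=Qu_\Gamma$ and $\|v_\Gamma\|_\infty\le2\|u_\Gamma\|_{L_2(m)}$. Then $u-v\in D$ and $\|v\|\le2\|\EE(u^2)\|^{1/2}$.

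Thus $\cB$, $\cA$, $\EE$ and $D$ satisfy the hypotheses of Proposition~\ref{prop:module}. By (U1), $\cB_\U$ is a $C(K)$-space for every ultrafilter $\U$. Each hypothesis passes to $\cB_\U$, $\cA_\U$, $\EE_\U$ and $D_\U$ by applying it to representatives and taking limits. Hence $D_\U$ has the Dunford--Pettis property.
\end{proof}

\section{Proof of Theorem \ref{thm:graph}}\label{sec:graph}

Fix a graph on $I$, and let $\cH$ be the family of all homogeneous subsets of $I$, finite or infinite. Put
\[
Y=\ell_\varphi(I),\qquad \cB=\ell_\infty(\cH,L_\infty),\qquad D=\ell_\infty(\cH,\ker Q),
\]
and define
\begin{equation}\label{eq:X}
X=\bigl\{(y,w)\in Y\oplus_\infty\cB:\ Qw_\Gamma=\one_\Gamma y\text{ for every }\Gamma\in\cH\bigr\}.
\end{equation}
This is a closed subspace, since $Y$ embeds continuously in $\ell_2(I)$. By \eqref{eq:lift}, for each $y\in Y$ we can choose $w(y)\in\cB$, not necessarily linearly in $y$, such that
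\begin{equation}\label{eq:section}
(y,w(y))\in X,\qquad \|w(y)\|\le2\|y\|_2\le2\|y\|_\varphi.
\end{equation}
Thus the first coordinate maps $X$ onto $Y$, with kernel $\{0\}\oplus D$.

Fix an ultrafilter $\U$. We first describe $Y_\U$. Decompositions of this kind go back to Dacunha-Castelle and Krivine \cite{DCK}; for our function $\varphi$ a direct argument is short. Let $\widetilde I$ be the set-theoretic ultrapower of $I$. Its elements are families $\xi=(\xi(\alpha))$ in $I$, two of which are identified if they agree on a member of $\U$. Put
\[
N=\bigl\{[y^\alpha]\in Y_\U:\ \lim_\U\|y^\alpha\|_\infty=0\bigr\}.
\]

\begin{lem}\label{lem:decomposition}
The formula
\[
(P[y^\alpha])(\xi)=\lim_\U y^\alpha(\xi(\alpha)),\qquad \xi\in\widetilde I,
\]
defines a contraction $P:Y_\U\to\ell_\varphi(\widetilde I)$ with kernel $N$. There is a linear isometry $R:\ell_\varphi(\widetilde I)\to Y_\U$ such that $PR$ is the identity. Moreover, $N$ is isometric to an $L_1$-space.
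\end{lem}

\begin{proof}
If $\xi_1,\dots,\xi_k\in\widetilde I$ are distinct, then $\xi_1(\alpha),\dots,\xi_k(\alpha)$ are distinct for all $\alpha$ in a member of $\U$. Hence $\|y\|<1$ implies $\sum_{j\le k}\varphi(|(Py)(\xi_j)|)\le1$, and $P$ is a contraction. For the same reason, $Re_\xi=[e_{\xi(\alpha)}]$ defines an isometry on the finitely supported vectors. It extends to $\ell_\varphi(\widetilde I)$, and $PRe_\xi=e_\xi$. Choosing $\xi(\alpha)$ to be a coordinate at which $|y^\alpha|$ is largest, we see that
\[
\|P[y^\alpha]\|_\infty=\lim_\U\|y^\alpha\|_\infty.
\]
Therefore $\ker P=N$.

The subspace $N$ is a closed ideal of the Banach lattice $Y_\U$. If $y=[y^\alpha]\in N$ and $0<\|y\|<1$, we apply \eqref{eq:linear} to $y^\alpha/\|y^\alpha\|_\varphi$ with $\lambda=\|y^\alpha\|_\varphi$. This gives
\[
\|y\|=\lim_\U\rho(y^\alpha).
\]
Let $y,z\in N$ be nonzero, positive and disjoint, with $\|y\|+\|z\|<1$. Starting with positive representatives and subtracting $y^\alpha\wedge z^\alpha$ from both, we obtain disjoint representatives. The modular is additive on disjoint vectors, so $\|y+z\|=\|y\|+\|z\|$. By homogeneity, the norm of $N$ is additive on all disjoint positive pairs. Kakutani's theorem \cite[Theorem~1.b.2]{LT2} completes the proof.
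\end{proof}

We regard $X_\U$ as a subspace of $Y_\U\oplus_\infty\cB_\U$. The graph enters the argument only through the next proposition.

\begin{prop}\label{prop:ramsey}
If $x_n=(y_n,w_n)$ is a weakly null sequence in $X_\U$, then $\|Py_n\|_\varphi\to0$.
\end{prop}

\begin{proof}
The sequence $(Py_n)$ is weakly null. By Lemma~\ref{lem:orlicz}, it suffices to prove that $\|Py_n\|_\infty\to0$. If this fails, then after passing to a subsequence there are $\varepsilon>0$ and $\xi_n\in\widetilde I$ with
\begin{equation}\label{eq:large}
|(Py_n)(\xi_n)|>\varepsilon,\qquad n\in\N.
\end{equation}
Since $(Py_n)(\xi)\to0$ for each fixed $\xi$, we may assume that the $\xi_n$ are distinct. Call $\xi,\xi'\in\widetilde I$ adjacent if $\xi(\alpha)$ and $\xi'(\alpha)$ are adjacent for all $\alpha$ in a member of $\U$. By Ramsey's theorem, we may also assume that $\{\xi_n:n\in\N\}$ is homogeneous for this relation.

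Fix representatives of the $\xi_n$. For each $\alpha$, let $k(\alpha)\in\N\cup\{\infty\}$ be the supremum of those $k$ for which $\xi_1(\alpha),\dots,\xi_k(\alpha)$ are distinct and form a homogeneous set. Then
\[
\Gamma_\alpha=\{\xi_n(\alpha):n\in\N,\ n\le k(\alpha)\}\in\cH,
\]
and $\{\alpha:k(\alpha)\ge n\}\in\U$ for every $n$. Define a contraction $V:X_\U\to(L_\infty)_\U$ and functionals $\psi_n$ on $(L_\infty)_\U$ by
\[
V[(y^\alpha,w^\alpha)]=[w^\alpha_{\Gamma_\alpha}],\qquad
\psi_n[v^\alpha]=\lim_\U\int v^\alpha r_{\xi_n(\alpha)}\,dm.
\]
The functions $r_i$ are orthonormal, so $\|\sum_na_n\psi_n\|\le\|a\|_2$ for finitely supported $a$. Hence $(\psi_n)$ is weakly null. The space $(L_\infty)_\U$ is a $C(K)$-space, and therefore $\psi_n(Vx_n)\to0$.

However, $\xi_n(\alpha)\in\Gamma_\alpha$ for all $\alpha$ in a member of $\U$. The equations in \eqref{eq:X} then give $\psi_n(Vx_n)=(Py_n)(\xi_n)$, which contradicts \eqref{eq:large}.
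\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We first record three consequences of \eqref{eq:section}.
\begin{enumerate}[\rm (a)]
\item Every $y=[y^\alpha]\in Y_\U$ is the first coordinate of an element of $X_\U$ of norm at most $2\|y\|$, namely $[(y^\alpha,w(y^\alpha))]$.
\item If $z=[z^\alpha]\in N$, then $(z,0)\in X_\U$. Indeed, \eqref{eq:l2} gives $\lim_\U\|z^\alpha\|_2=0$, so $[w(z^\alpha)]=0$.
\item If $(0,w)\in X_\U$, then $w\in D_\U$. Indeed, let $(y^\alpha,w^\alpha)\in X$ represent this element. Then $w^\alpha-w(y^\alpha)\in D$ and $[w(y^\alpha)]=0$.
\end{enumerate}

Let $x_n=(y_n,w_n)\in X_\U$ and $\Psi_n\in(X_\U)^*$ be weakly null sequences. By Lemma~\ref{lem:decomposition}, the vectors $z_n=y_n-RPy_n$ form a weakly null sequence in $N$. By Proposition~\ref{prop:ramsey} and (a), there are $x_n'\in X_\U$ with first coordinate $RPy_n$ and $\|x_n'\|\to0$. Using (b) and (c), we can write
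\[
x_n=x_n'+(z_n,0)+(0,d_n),\qquad d_n\in D_\U.
\]
The sequence $(d_n)$ is weakly null, because the other three sequences are.

Both $N\oplus\{0\}$ and $\{0\}\oplus D_\U$ are subspaces of $X_\U$ with the Dunford--Pettis property, by Lemma~\ref{lem:decomposition} and Corollary~\ref{cor:kernel}. The restrictions of $(\Psi_n)$ to these subspaces are weakly null. Hence $\Psi_n(z_n,0)\to0$ and $\Psi_n(0,d_n)\to0$, and so $\Psi_n(x_n)\to0$. Since $\U$ was arbitrary, $X$ has the local Dunford--Pettis property.

Finally, define
\[
f_i=\bigl(e_i,(\one_\Gamma(i)\,r_i)_{\Gamma\in\cH}\bigr),\qquad g_i(y,w)=y(i).
\]
Since $Qr_i=e_i$, we have $f_i\in X$, and $g_i(f_i)=1$. For a nonempty finite set $F\subset I$,
\[
\Bigl\|\sum_{i\in F}f_i\Bigr\|
=\max\Bigl\{\|\one_F\|_\varphi,\ \sup_{\Gamma\in\cH}\Bigl\|\sum_{i\in F\cap\Gamma}r_i\Bigr\|_\infty\Bigr\}
=\max\{s(|F|),h(F)\}.
\]
The estimate for the $g_i$ in \eqref{eq:estimates} follows from $\|y\|_2\le\|y\|_\varphi$ and the Cauchy--Schwarz inequality.
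\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We now specify the graph. Let $I=\bigcup_{n\ge1}\{0,1\}^n$ be the set of nonempty binary words. Words of the same length are not adjacent. A word of length $k$ is adjacent to a longer word $\tau$ exactly when the $k$th letter $\tau(k)$ is $1$. Let
\[
\Delta=\prod_{n\ge1}\{0,1\}^n,
\]
and let $\mu$ be the product of the uniform probability measures on the factors. A point $\omega=(\omega_n)\in\Delta$ is a sequence of distinct vertices. The following estimate is the classical argument of Erd\H{o}s \cite{Erdos}.

\begin{lem}\label{lem:erdos}
If $F\subset\N$ has $k\ge2$ elements, then
\[
\int_\Delta h(\{\omega_n:n\in F\})\,d\mu(\omega)\le4\log_2k+4.
\]
\end{lem}

\begin{proof}
For $j<n$, the vertices $\omega_j$ and $\omega_n$ are adjacent exactly when $\omega_n(j)=1$. These events are independent and have probability $1/2$. Put $p=\lceil4\log_2k\rceil+1$. The probability that $\{\omega_n:n\in F\}$ contains a homogeneous set of $p$ elements is at most
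\[
2\binom kp2^{-p(p-1)/2}\le2\bigl(k\,2^{-(p-1)/2}\bigr)^p\le\frac2k.
\]
Since the integrand never exceeds $k$, the integral is at most $p+2$.
\end{proof}

Let $(z_i)_{i\in I}$ be a family in a Banach space. We call it \emph{uniformly small} if $\|\sum_{i\in F}z_i\|\le|F|^{1/2}$ for every finite $F\subset I$. We call it \emph{small on average} if
\[
\lim_{k\to\infty}\frac1k\sup_{F\subset\N,\ |F|=k}\int_\Delta\Bigl\|\sum_{n\in F}z_{\omega_n}\Bigr\|\,d\mu(\omega)=0.
\]

\begin{prop}\label{prop:random}
Let $(u_i)_{i\in I}\subset Z$ and $(v_i)_{i\in I}\subset Z^*$ satisfy $v_i(u_i)=1$.
\begin{enumerate}[\rm (i)]
\item If $(u_i)$ is small on average and $(v_i)$ is uniformly small, then $L_1([0,1],Z)$ fails the Dunford--Pettis property.
\item If $(u_i)$ is uniformly small and $(v_i)$ is small on average, then $\ell_\infty(Z)$, $L_\infty([0,1],Z)$ and $C(K,Z)$, for every non-scattered compact Hausdorff space $K$, fail the Dunford--Pettis property.
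\end{enumerate}
\end{prop}

\begin{proof}
A sequence $(b_n)$ in a Banach space is weakly null if
\begin{equation}\label{eq:cesaro}
\sup_{|F|=k}\Bigl\|\sum_{n\in F}b_n\Bigr\|=o(k).
\end{equation}
In each case we exhibit vectors and functionals that satisfy \eqref{eq:cesaro} and whose $n$th pairing is $1$. Put $U_n(\omega)=u_{\omega_n}$ and $V_n(\omega)=v_{\omega_n}$. These functions are continuous on $\Delta$, take finitely many values, and satisfy $\langle V_n(\omega),U_n(\omega)\rangle=1$.

The measure space $(\Delta,\mu)$ is isomorphic to $[0,1]$ modulo null sets. On $L_1(\mu,Z)$ or $L_\infty(\mu,Z)$ consider the functionals
\[
\Psi_n(u)=\int_\Delta\langle V_n(\omega),u(\omega)\rangle\,d\mu(\omega).
\]
Then $\Psi_n(U_n)=1$. The norm of $\sum_{n\in F}\Psi_n$ is at most $\sup_\omega\|\sum_{n\in F}V_n(\omega)\|$ on $L_1(\mu,Z)$, and at most $\int\|\sum_{n\in F}V_n\|\,d\mu$ on $L_\infty(\mu,Z)$. This proves (i) and the assertion about $L_\infty$ in (ii).

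For $\ell_\infty(Z)$, let $S_l$ be the finite set of those $\omega\in\Delta$ for which $\omega_n$ is the zero word whenever $n>l$. Let $\mu_l$ be the uniform probability measure on $S_l$. The set $S=\bigcup_lS_l$ is countably infinite, so we may identify $\ell_\infty(Z)$ with $\ell_\infty(S,Z)$. Use the vectors $U_n|_S$ and the functionals
\[
\Psi_n(u)=\lim_{l\to\V}\int_S\langle V_n(\omega),u(\omega)\rangle\,d\mu_l(\omega),
\]
where $\V$ is a free ultrafilter on $\N$. For $l\ge\max F$, the variables $(\omega_n)_{n\in F}$ have the same distribution under $\mu_l$ as under $\mu$. Therefore
\[
\Bigl\|\sum_{n\in F}U_n|_S\Bigr\|\le|F|^{1/2},\qquad
\Bigl\|\sum_{n\in F}\Psi_n\Bigr\|\le\int_\Delta\Bigl\|\sum_{n\in F}V_n\Bigr\|\,d\mu,
\]
while $\Psi_n(U_n|_S)=1$.

Finally, a non-scattered compact space $K$ admits a continuous surjection $q:K\to[0,1]$. Identify $\Delta$ with a Cantor subset of $[0,1]$ containing $0$ and $1$. Extend $U_n$ affinely across the complementary intervals to a function $\widehat U_n\in C([0,1],Z)$. This extension is linear and preserves the supremum norm. Choose a Radon probability measure $\nu$ on $q^{-1}(\Delta)$ whose image under $q$ is $\mu$. The vectors $\widehat U_n\circ q$ and the functionals $u\mapsto\int\langle V_n\circ q,u\rangle\,d\nu$ satisfy the same two estimates and have pairing $1$.
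\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$, $(f_i)$ and $(g_i)$ be given by Theorem~\ref{thm:graph} for the graph above. By \eqref{eq:estimates}, the family $(g_i)$ is uniformly small. By \eqref{eq:estimates} and Lemma~\ref{lem:erdos}, for $F\subset\N$ with $|F|=k\ge2$ we have
\[
\int_\Delta\Bigl\|\sum_{n\in F}f_{\omega_n}\Bigr\|\,d\mu(\omega)\le s(k)+4\log_2k+4=o(k).
\]
Thus $(f_i)$ is small on average.

By Lemma~\ref{lem:permanence}, there is a separable closed subspace $E\subset X\oplus_\infty X^*$ that has the local Dunford--Pettis property and contains all the vectors $(f_i,0)$ and $(0,g_i)$. Define functionals on $E$ by
\[
\widehat g_i(x,x^*)=g_i(x),\qquad \widehat f_i(x,x^*)=x^*(f_i).
\]
The family $(\widehat g_i)$ is uniformly small in $E^*$, and $(\widehat f_i)$ is small on average. Proposition~\ref{prop:random}(i), with $u_i=(f_i,0)$ and $v_i=\widehat g_i$, shows that $L_1([0,1],E)$ fails the Dunford--Pettis property. Proposition~\ref{prop:random}(ii), with $u_i=(0,g_i)$ and $v_i=\widehat f_i$, gives the same conclusion for $\ell_\infty(E)$, $L_\infty([0,1],E)$ and $C(K,E)$.
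\end{proof}

The same space shows that several related permanence statements are false.

\begin{cor}\label{cor:consequences}
Let $E$ be the space constructed above.
\begin{enumerate}[\rm (i)]
\item All iterated duals of $E$, and all their ultrapowers, have the Dunford--Pettis property.
\item The spaces $\ell_1(E)^*$ and $c_0(E)^{**}$ fail the Dunford--Pettis property. Hence the local Dunford--Pettis property passes from $E$ to neither $\ell_1(E)$ nor $c_0(E)$.
\item There is an operator from $L_1([0,1],E)$ into $\ell_2$ that is not completely continuous.
\end{enumerate}
\end{cor}

\begin{proof}
Assertion (i) follows by repeated application of Lemma~\ref{lem:permanence}.

For (ii), we have $\ell_1(E)^*=\ell_\infty(E^*)$ and $c_0(E)^{**}=\ell_\infty(E^{**})$. Apply Proposition~\ref{prop:random}(ii) to $Z=E^*$ with $u_i=\widehat g_i$ and $v_i=(f_i,0)$, and to $Z=E^{**}$ with $u_i=(0,g_i)$ and $v_i=\widehat f_i$. The last statement in (ii) then follows from Lemma~\ref{lem:permanence}.

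For (iii), the second estimate in \eqref{eq:estimates} shows that
\[
Tu=\Bigl(\int_\Delta\widehat g_{\omega_n}(u(\omega))\,d\mu(\omega)\Bigr)_{n\ge1}
\]
defines a contraction from $L_1(\mu,E)$ into $\ell_2$. The functions $U_n(\omega)=(f_{\omega_n},0)$ form a weakly null sequence, and the $n$th coordinate of $TU_n$ equals $1$.
\end{proof}

\end{document}
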